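\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}

\title{A short proof of the bound on average orders of\\
automorphism groups of bilinear maps over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a uniformly random bilinear map $\F_q^n\times\F_q^n\to\F_q^m$, either general, symmetric, or alternating. Bl\"aser, Li, Qiao, and Rogovskyy (\emph{arXiv}, 2025) showed that when $m$ grows linearly with $n$, its automorphism group has expected order at most $q-1+q^{-\Omega(n^2)}$. We derive this theorem from two short lemmas of elementary linear algebra and a geometric series, without normal forms, conjugacy classes, or eigenvalue multiplicities.

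The argument gives an explicit error term for every $q$, and for large $n$ it covers the wider range $25\leq m\leq n^2/25$. As an application, almost all $m$-dimensional spaces of $n\times n$ matrices in this range have only scalar automorphisms.
\end{abstract}

\section{Introduction}

\subsection{Main results}

Throughout, $V$ and $W$ are vector spaces of positive dimensions $n$ and $m$ over the finite field $\F_q$. An \emph{automorphism} of a bilinear map $\varphi:V\times V\to W$ is a pair $(P,Q)\in\GL(V)\times\GL(W)$ with
\begin{equation}\label{eq:aut}
\varphi(Pu,Pv)=Q\varphi(u,v)\qquad\text{for all }u,v\in V.
\end{equation}
These pairs form a group $\Aut(\varphi)$, which always contains the $q-1$ pairs $(\alpha\,\id_V,\alpha^2\,\id_W)$ with $\alpha\in\F_q^\times$.

We consider three \emph{types} of bilinear maps: general, symmetric ($\varphi(u,v)=\varphi(v,u)$ for all $u,v$), and alternating ($\varphi(v,v)=0$ for all $v$). The averages of $|\Aut(\varphi)|$ over the maps of these types are written $h(n,m,q)$, $h_{\mathrm S}(n,m,q)$, and $h_\Lambda(n,m,q)$. Our aim is a short proof of the following theorem of Bl\"aser, Li, Qiao, and Rogovskyy.

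\begin{theorem}[{\cite[Theorem 1.1]{BLQR}}]\label{thm:blqr}
Fix $C,R\in\Q$ with $C>0$, and put $m=\lceil Cn+R\rceil$. Then each of $h(n,m,q)$, $h_{\mathrm S}(n,m,q)$, and $h_\Lambda(n,m,q)$ is at most $q-1+q^{-\Omega(n^2)}$ for all sufficiently large $n$.
\end{theorem}

We prove it in an explicit form. Set
\begin{equation}\label{eq:delta}
D:=\tfrac14(n-2)\min(n,m),\qquad \delta:=D-6(n+m).
\end{equation}

\begin{theorem}\label{thm:main}
If $\delta\geq1$, then for every prime power $q$, each of $h(n,m,q)$, $h_{\mathrm S}(n,m,q)$, and $h_\Lambda(n,m,q)$ lies between $q-1$ and $q-1+3q^{2-\delta}$.
\end{theorem}

For $m=\lceil Cn+R\rceil$ we have $\delta=\frac14\min(1,C)\,n^2-O(n)$. As $3q^{2-\delta}\leq q^{4-\delta}$, Theorem~\ref{thm:blqr} follows, with the implied constant and the threshold for $n$ both independent of $q$.

\subsection{Earlier proofs and the present approach}

Theorem~\ref{thm:blqr} was used in \cite{BLQR} to enumerate $p$-groups of Frattini class $2$ and cube-zero commutative algebras. The first of these estimates is in turn an ingredient in the enumeration of all $p$-groups by Li and Qiao \cite{LQ26}.

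We know of two earlier proofs. The original one computes sizes of conjugacy classes in $\GL(n,q)$ and puts $P$ and $Q$ in rational normal form. Eight propositions \cite[Propositions 3.1--3.8]{BLQR} then treat large blocks, many blocks of size at least $2$, many distinct eigenvalues, the absence of a dominant eigenvalue, and almost scalar pairs. Su and Xia \cite[Proposition 3.1 and Lemma 3.2]{SX26} reproved the alternating case, uniformly for $m/n$ between two positive constants, in their proof that almost all finite groups are $2$-groups. They replace the class sizes by a count of low-rank matrices, and keep the cyclic decompositions and the same sequence of cases.

Like both of these proofs, ours sums over $(P,Q)$ the probability that a random $\varphi$ satisfies \eqref{eq:aut}. Suppose that $u_1,\dots,u_k,Pu_1,\dots,Pu_k$ are linearly independent. Then \eqref{eq:aut} is unlikely, because it makes the $k$ slices $\varphi(u_i,\cdot)$ determine the $k$ further slices $\varphi(Pu_i,\cdot)$. This observation already settles one of the cases in \cite[Propositions 3.3 and 3.4]{BLQR} and in \cite{SX26}, where the $u_i$ are the first vectors of cyclic blocks. Our contribution is that \emph{once $k$ is taken as large as possible, no other case is needed}. Maximality alone leaves $q^{O(kn)}$ possibilities for a non-scalar $P$, and the same reasoning applies to the dual of $Q$.

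The span of such $u_1,\dots,u_k$ is called an \emph{anti-invariant subspace}. The notion is due to Barr\'ia and Halmos \cite{BH84}, and Sourour \cite{Sou86} determined the largest dimension of such a subspace; see \cite{PR23} for their enumeration over finite fields. We need only a crude structural fact about them, which we prove directly. Its proof imitates the familiar argument that the endpoints of a maximal matching cover all edges of a graph. Summing over symmetries according to how much they move is also classical, as in the work of Erd\H{o}s and R\'enyi on asymmetric graphs \cite{ER63}.

\subsection{Application: random matrix spaces with trivial symmetry}

Let $\cF$ be the space of general, symmetric, or alternating bilinear forms on $V$, or equivalently of $n\times n$ matrices of that type. Write $\Gr(\cF,m)$ for the set of its $m$-dimensional subspaces. The group $\GL(V)$ acts on this set by congruence, with $P$ replacing each form $f$ by $f(P\,\cdot\,,P\,\cdot\,)$. Let $\Aut(\cA)$ be the stabiliser of $\cA\in\Gr(\cF,m)$, and let $g(\cF,m)$ be the number of orbits.

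These quantities were studied in \cite[Theorem 1.5 and Corollary 1.6]{BLQR} for $m=\Theta(n)$, and relaxing that restriction was left there as an open problem. Theorem~\ref{thm:main} allows $m$ to range from a constant to a constant multiple of $n^2$.

\begin{corollary}\label{cor:space}
Let $n\geq1300$ and $25\leq m\leq n^2/25$, and put $\varepsilon=6q^{2-n\min(n,m)/200}$. Then $\Aut(\cA)$ consists of scalars for all but at most an $\varepsilon$ fraction of $\cA\in\Gr(\cF,m)$, and
\[
\frac{|\Gr(\cF,m)|}{|\PGL(V)|}\leq g(\cF,m)\leq(1+\varepsilon)\cdot\frac{|\Gr(\cF,m)|}{|\PGL(V)|}.
\]
\end{corollary}

The asymptotic formula in \cite[Theorem 1.5]{BLQR} carries an additional factor $q^{m^2}/|\GL(m,q)|$. It is valid as an upper bound, but Corollary~\ref{cor:space} shows that for fixed $q$ the factor must be dropped to obtain an asymptotic equality. We have not optimised the numerical constants.

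\paragraph{Organisation of the paper.} Section~\ref{sec:prep} fixes coordinates and counts the operators that have no large anti-invariant subspace. Theorem~\ref{thm:main} is proved in Section~\ref{subsec:main}, and Corollary~\ref{cor:space} in Section~\ref{subsec:space}.

\section{Preliminary}\label{sec:prep}

\paragraph{Notations.} We write $[k]$ for $\{1,\dots,k\}$. The dual of $Q\in\GL(W)$ is the operator $Q^*:\lambda\mapsto\lambda\circ Q$ on $W^*$. One of the three types is fixed from now on. The space of bilinear forms on $V$ of that type is $\cF$, and $d:=\dim\cF\geq\binom n2$.

\subsection{Bilinear maps in coordinates}\label{subsec:coordinates}

Let $\varphi:V\times V\to W$ be uniformly random among the bilinear maps of the chosen type. We use two descriptions of $\varphi$.

First, any basis $e_1,\dots,e_n$ of $V$ turns $\varphi$ into an $n\times n$ table with entries $\varphi(e_i,e_j)\in W$. We call \emph{free} all entries in the general case, those with $i\leq j$ in the symmetric case, and those with $i<j$ in the alternating case. In every characteristic, the free entries are independent and uniform in $W$. Any other entry is zero or is, up to sign, a free entry of an earlier row. Hence the free entries in the first $k$ rows determine these rows entirely.

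Second, any basis $\lambda_1,\dots,\lambda_m$ of $W^*$ turns $\varphi$ into a tuple of forms $\varphi_i:=\lambda_i\circ\varphi$, $i\in[m]$. These are independent and uniform in $\cF$.

\subsection{Anti-invariant subspaces}

\begin{definition}
For an operator $A$ on a finite-dimensional vector space, let $\kappa(A)$ be the largest $k\geq0$ for which there are vectors $u_1,\dots,u_k$ such that $u_1,\dots,u_k,Au_1,\dots,Au_k$ are linearly independent.
\end{definition}

\begin{lemma}\label{lem:count}
An operator $A$ with $\kappa(A)=0$ is scalar. For every integer $k\geq0$, at most $q^{6kn+1}$ operators $A$ on $\F_q^n$ satisfy $\kappa(A)\leq k$.
\end{lemma}

\begin{proof}
Let $r=\kappa(A)\leq k$, and let $Z$ be the span of linearly independent vectors $u_1,\dots,u_r$, $Au_1,\dots,Au_r$. Let $Y$ be any complement of $Z$, and $\pi$ the projection onto $Y$ along $Z$. For every non-zero $y\in Y$, the vector $\pi Ay$ is a multiple of $y$. Otherwise $y$ and $Ay$ would be independent modulo $Z$, and $u_{r+1}=y$ would contradict the maximality of $r$. Thus every non-zero vector of $Y$ is an eigenvector of $\pi A|_Y$, so this operator is a scalar $\alpha$. When $r=0$, this is the first assertion.

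For the count, fix for each subspace $Z$ one basis of $\F_q^n$ that begins with a basis of $Z$, and let $Y$ be the span of the remaining basis vectors. In this basis,
\[
A=\begin{bmatrix}*&*\\ *&\alpha I_{n-2r}\end{bmatrix}.
\]
There are at most $q^{2kn}$ choices for $Z$, since it can be spanned by $2k$ vectors. The starred entries are covered by $2r$ rows and $2r$ columns, so there are at most $q^{4kn}$ choices for them. There are $q$ choices for $\alpha$.
\end{proof}

\section{Average order of automorphism groups of bilinear maps}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:main}

\paragraph{The setting.} Let $D$ and $\delta$ be as in \eqref{eq:delta}, and assume $\delta\geq1$, so that $n>2$. With $\varphi$ random as in Section~\ref{subsec:coordinates}, let $\rho(P,Q)$ be the probability that \eqref{eq:aut} holds. The average to be estimated is
\begin{equation}\label{eq:sum}
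\E\,|\Aut(\varphi)|=\sum_{(P,Q)\in\GL(V)\times\GL(W)}\rho(P,Q).
\end{equation}
Define the \emph{level} of $(P,Q)$ to be $\max(\kappa(P),\kappa(Q^*))$.

\paragraph{Bounding the fraction of fixed maps.} At level $k$, Equation~\eqref{eq:aut} makes $k$ slices of $\varphi$ determine $k$ others, in one of our two descriptions of $\varphi$.

\begin{lemma}\label{lem:prob}
If $(P,Q)$ has level $k$, then $\rho(P,Q)\leq q^{-kD}$.
\end{lemma}

\begin{proof}
Suppose that $k=\kappa(P)$. Choose a basis $e_1,\dots,e_n$ of $V$ with $e_{k+i}=Pe_i$ for $i\in[k]$, and condition on the free entries in the first $k$ rows of the table. This fixes the linear maps $\varphi(e_i,\cdot)$ for $i\in[k]$. Equation~\eqref{eq:aut} then prescribes every entry in the next $k$ rows:
\[
\varphi(e_{k+i},e_j)=Q\varphi(e_i,P^{-1}e_j),\qquad i\in[k],\ j\in[n].
\]
The entries of these rows that lie above the diagonal are free for all three types. As $k\leq n/2$, their number is
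\[
\sum_{i=k+1}^{2k}(n-i)=\frac{k(2n-3k-1)}{2}\geq\frac{k(n-2)}{4}.
\]
Each takes its prescribed value independently with probability $q^{-m}$. So $\rho(P,Q)\leq q^{-km(n-2)/4}\leq q^{-kD}$.

Suppose that $k=\kappa(Q^*)$. Choose a basis $\lambda_1,\dots,\lambda_m$ of $W^*$ with $\lambda_{k+i}=\lambda_i\circ Q$ for $i\in[k]$, and condition on the forms $\varphi_1,\dots,\varphi_k$. Applying $\lambda_i$ to \eqref{eq:aut} prescribes the next $k$ forms:
\[
\varphi_{k+i}(u,v)=\varphi_i(Pu,Pv),\qquad i\in[k].
\]
So $\rho(P,Q)\leq q^{-kd}\leq q^{-kD}$, because $d\geq\binom n2\geq D$.
\end{proof}

\paragraph{Summing over the levels.} It remains to combine the two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:count}, the pairs of level $0$ are the scalar pairs $(\alpha\,\id_V,\beta\,\id_W)$. For these, \eqref{eq:aut} reads $(\alpha^2-\beta)\varphi=0$. The $q-1$ pairs with $\beta=\alpha^2$ contribute $1$ each to \eqref{eq:sum}. There are fewer than $q^2$ other scalar pairs, and each contributes $q^{-dm}\leq q^{-\delta}$.

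For $k\geq1$, Lemma~\ref{lem:count} applied to $V$ and to $W^*$ shows that at most $q^{6k(n+m)+2}$ pairs have level $k$. By Lemma~\ref{lem:prob}, together they contribute at most $q^{6k(n+m)+2-kD}=q^{2-k\delta}$. Since $q^{-\delta}\leq1/2$,
\[
0\leq\E\,|\Aut(\varphi)|-(q-1)\leq q^{2-\delta}+\sum_{k\geq1}q^{2-k\delta}\leq3q^{2-\delta}.\qedhere
\]
\end{proof}

This also completes the proof of Theorem~\ref{thm:blqr}.

\subsection{Proof of Corollary~\ref{cor:space}}\label{subsec:space}

We pass from maps to spaces as in \cite[Section 3.2]{BLQR}, but subtract the scalar automorphisms before conditioning, as Su and Xia do for groups in \cite[Lemma 2.7]{SX26}.

\begin{proof}
Put $\mu=\min(n,m)$. The assumption $25\leq m\leq n^2/25$ gives $\max(n,m)\leq n\mu/25$. As $n\geq1300$,
\[
\delta=\frac{n\mu}{4}-\frac{13\mu}{2}-6\max(n,m)\geq\Big(\frac{n}{100}-\frac{13}{2}\Big)\mu\geq\frac{n\mu}{200}\geq1.
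\]
By Theorem~\ref{thm:main}, the non-negative random variable $|\Aut(\varphi)|-(q-1)$ has mean at most $\varepsilon/2$.

Fix a basis of $W^*$. By a union bound over the possible linear relations, the forms $\varphi_1,\dots,\varphi_m$ are linearly dependent with probability at most $q^{m-d}\leq1/2$. Condition on their being linearly independent, which at most doubles the mean above. Their span $\cA$ is then uniform in $\Gr(\cF,m)$, since all $m$-dimensional spaces have equally many ordered bases.

Moreover, $(P,Q)\mapsto P$ is a bijection from $\Aut(\varphi)$ to $\Aut(\cA)$. Indeed, $P$ stabilises $\cA$ exactly when the forms $\varphi_i(P\,\cdot\,,P\,\cdot\,)$ are again a basis of $\cA$, and then \eqref{eq:aut} holds for precisely one $Q$, the change-of-basis matrix. Hence, for uniform $\cA\in\Gr(\cF,m)$,
\[
q-1\leq\E\,|\Aut(\cA)|\leq q-1+\varepsilon.
\]
The number of non-scalar elements of $\Aut(\cA)$ thus has mean at most $\varepsilon$, which gives the first assertion. The second follows from Burnside's lemma, in the form $g(\cF,m)=|\Gr(\cF,m)|\cdot\E\,|\Aut(\cA)|/|\GL(V)|$, together with $|\GL(V)|=(q-1)\,|\PGL(V)|$.
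\end{proof}

\begin{remark}
In the range of Corollary~\ref{cor:space}, the exponent of the error term in Theorem~\ref{thm:main} is optimal up to a constant factor. If $Q$ is a transvection, then $\rho(\id_V,Q)=q^{-d}\geq q^{-n^2}$. If $P$ is a transvection and $v$ spans the image of $P-\id_V$, then $(P,\id_W)$ fixes every $\varphi$ with $\varphi(v,\cdot)=\varphi(\cdot,v)=0$, so $\rho(P,\id_W)\geq q^{-2nm}$. By \eqref{eq:sum}, the average therefore exceeds $q-1$ by at least $q^{-2n\min(n,m)}$.
\end{remark}

\end{document}
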